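\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Gr}{\mathsf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\dil}{\mathsf{dil}}
\newcommand{\im}{\mathop{\mathsf{Im}}\nolimits}
\newcommand{\re}{\mathop{\mathsf{Re}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Global Resolvent Estimate\\ for Homogeneous Operators}
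\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of M\u antoiu's global Limiting Absorption Principle for injective self-adjoint operators $H$ that are homogeneous under a unitary group $e^{itA}$. The estimate is obtained in the original interpolation space of type $(1/2,1)$, with no sign condition on $H$ and with an explicit constant. We write $|H|(H-z)^{-1}$ as a matrix over the unit spectral intervals of $A$. An exact scaling identity bounds the entries on one side of the diagonal, and positivity of the imaginary part bounds the others. No commutators or differential inequalities are used. The smoothing estimates on graded and stratified Lie groups are then deduced by means of the three lines theorem.
\end{abstract}

\section{Introduction}\label{intro}

Consider a graded Lie group $\Gr$ with homogeneous dimension $M$, largest dilation weight $\nu_N$ and a homogeneous quasi-norm $[\cdot]$. Put $\bD:=R^{1/q}$, where $R$ is a positive Rockland operator of degree $q$. On a stratified group $R$ may be a sublaplacian $\Delta$, and then $\bD=\Delta^{1/2}$ is denoted by $|D|$. Let $H$ be any injective self-adjoint operator in $L^2(\Gr)$ that is homogeneous of positive order under the dilations, and let $\theta\in(1/2,1]$. M\u antoiu \cite{Ma} proved that
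\begin{equation}\label{graded}
\int_\R\big\|(1+[x])^{-\theta\nu_N}(\Id+\bD)^{-\theta\nu_N}|H|^{1/2}e^{itH}u\big\|^2dt\le C\|u\|^2
\end{equation}
and, when $\Gr$ is stratified and $M\ge3$, that
\begin{multline}\label{stratified}
\int_\R\big\|(1+[x])^{-\theta(\nu_N-1)}[x]^{-\theta}(\Id+|D|)^{-\theta(\nu_N-1)}|D|^{-\theta}|H|^{1/2}e^{itH}u\big\|^2dt\\
\le C\|u\|^2.
\end{multline}
For the Laplacian on $\R^N$, the second inequality goes back to Kato and Yajima \cite{KY}. Both are instances of a notion introduced by Kato \cite{Ka}, which we use in the following form.

\begin{Definition}\label{smooth}
Let $H$ be self-adjoint in a Hilbert space $\cH$. An operator $T:\Dom(|H|^{1/2})\to\cH$, bounded for the graph norm, is {\rm globally $H$-smooth} with constant $C$ if
\[
\int_\R\|Te^{itH}u\|^2dt\le C\|u\|^2\quad\text{for all }u\in\Dom(|H|^{1/2}).
\]
The map $u\mapsto Te^{i(\cdot)H}u$ then extends continuously to a map $\cH\to L^2(\R;\cH)$.
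\end{Definition}

Behind \eqref{graded} and \eqref{stratified} stands the main theorem of \cite{Ma}, Theorem 2.4 there. It holds for an injective homogeneous self-adjoint operator in any Hilbert space, and asserts that
\begin{equation}\label{lap}
\sup_{z\notin\R}\big|\big\langle(H-z)^{-1}u,u\big\rangle\big|\le C\|u\|_{\cA_{1/2,1}}^2,
\end{equation}
where $\cA_{1/2,1}$ is a Besov-type space attached to the generator $A$ of the dilations. The purpose of this article is to give a short proof of \eqref{lap}.

\smallskip
The proof in \cite{Ma} adapts Mourre's method of differential inequalities \cite{Mo1,ABG}, for which homogeneous operators are a classical model, along the lines of \cite{BKM}. There $H$ is split into its positive and negative parts, and these are rotated in opposite directions. The vector $u$ is regularized by the trace method of real interpolation. A commutator computation and a quadratic estimate lead to a differential inequality, which is integrated by a Gronwall lemma, and finally both regularizations are removed. The same family of methods underlies the later estimates of Fanelli, Mizutani, Roncal and Schiavone \cite{FMRS} on the Heisenberg group, and the recent local theory of Kruse \cite{Kr} in spaces of type $(1/2,1)$. Gol\'enia and Jecko \cite{GJ} and G\'erard \cite{Ge} found proofs of Mourre's theorem that avoid differential inequalities. Their estimates are local in the energy and use the weights $(\Id+|A|)^{-s}$ with $s>1/2$.

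\smallskip
Our proof works with the bounded operator $F(z):=|H|(H-z)^{-1}$ and its blocks $P_mF(z)P_n$, where $P_n$ is the spectral projection of $A$ for the unit interval centered at $n\in\Z$. It has three steps.
\begin{enumerate}
\item Each block of $F(z)$ is a complex dilate of the same block of the contraction $F(i)$. This bounds the blocks on the diagonal and on one side of it.
\item Since $\im F(z)\ge0$ for $\im z>0$, the bound passes to the other side.
\item The norm of $|H|^{1/2}v$ in $\cA_{1/2,1}$ dominates $\sum_n\|P_nv\|$.
\end{enumerate}
The tools are the spectral theorem, the identity theorem for holomorphic functions and the Cauchy--Schwarz inequality.

\smallskip
Each step has a classical source. Complex dilation is the idea of Aguilar and Combes \cite{AC}. The decomposition into unit intervals, and the use of the adjoint and the imaginary part to cross the diagonal, come from the Besov space estimates of Mourre \cite{Mo2} and of Jensen and Perry \cite{JP}; see also \cite[Sect.\,5]{Ro}. These are the closest antecedents of our argument, but in them the block bounds rest on resolvent estimates first obtained by differential inequalities. Step 3 is Bernstein's argument for the absolute convergence of Fourier series \cite[Ch.\,VI]{Zy}. Our contribution is the observation that, for homogeneous operators, one exact identity supplies everything the block argument needs, uniformly in the energy and whatever the sign of $H$.

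\smallskip
Section \ref{resolvent} contains the complete proof of \eqref{lap}. The remaining sections are applications. In Section \ref{smoothness} we pass to globally smooth operators. Section \ref{groups} collects the facts about graded groups that we quote, and Sections \ref{gradedsec} and \ref{stratsec} recover \eqref{graded} and \eqref{stratified}. We do not go through the variants with other weights given in \cite[Sect.\,5]{Ma}.

\section{The global resolvent estimate under homogeneity}\label{resolvent}

Let $H$ be an injective self-adjoint operator in a Hilbert space $\cH$, and let $W(t)=e^{itA}$ be a strongly continuous unitary group in $\cH$.

\begin{Definition}\label{homogeneous}
The operator $H$ is {\rm homogeneous of order $\alpha$} with respect to $W$ if, for all $t\in\R$, the operator $W(t)$ preserves $\Dom(H)$ and $W(-t)HW(t)=e^{\alpha t}H$.
\end{Definition}

By the spectral theorem, every Borel function $f$ then satisfies
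\begin{equation}\label{covariance}
W(-t)f(H)W(t)=f(e^{\alpha t}H),\qquad t\in\R.
\end{equation}

We recall the spaces of \cite{Ma}. Let $\cG:=\Dom(|H|^{1/2})$ carry the graph norm and let $\cG^*\supset\cH$ be its anti-dual. For $z\notin\R$ the resolvent $(H-z)^{-1}$ maps $\cG^*$ to $\cG$. The operator $|H|^{1/2}$ extends to a bounded injection $\cH\to\cG^*$, and we set
\[
\dot\cG^*:=|H|^{1/2}\cH\subset\cG^*,\qquad\big\||H|^{1/2}v\big\|_{\dot\cG^*}:=\|v\|.
\]
Since $|H|^{1/2}\cG$ is dense in $\cH$, this is the completion of $|H|\cG$ in the norm $\||H|^{-1/2}\cdot\|$. The group $W$ extends to $\cG^*$ by duality, and \eqref{covariance} gives
\begin{equation}\label{action}
W(t)|H|^{1/2}v=e^{-\alpha t/2}|H|^{1/2}W(t)v,\qquad v\in\cH.
\end{equation}
As in \cite[Sect.\,2]{Ma}, the space $\cA_{1/2,1}$ is defined to consist of those $u\in\dot\cG^*$ for which
\[
\|u\|_{\cA_{1/2,1}}:=\|u\|_{\dot\cG^*}+\int_0^1\|W(\tau)u-u\|_{\dot\cG^*}\frac{d\tau}{\tau^{3/2}}<\infty.
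\]
Any other finite positive upper limit of integration gives an equivalent norm. This is the real interpolation space of type $(1/2,1)$ between $\dot\cG^*$ and the domain of $A$ in $\dot\cG^*$, a fact that we shall not need.

\begin{Theorem}[{\cite[Th.\,2.4]{Ma}}]\label{main}
Suppose that $H$ is self-adjoint, injective and homogeneous of order $\alpha>0$ with respect to $W$. Put $K:=e^{\pi/(2\alpha)}$. Then, for all $u\in\cA_{1/2,1}$,
\begin{equation}\label{estimate}
\sup_{\lambda\in\R}\,\sup_{\mu>0}\big|\big\langle(H-\lambda\mp i\mu)^{-1}u,u\big\rangle\big|\le192\,K\,\|u\|_{\cA_{1/2,1}}^2.
\end{equation}
\end{Theorem}

For the proof, let $P_n$ be the spectral projection of $A$ in $\cH$ for the interval $[n-\frac12,n+\frac12)$, and set
\[
F(z):=|H|(H-z)^{-1}\in\BB(\cH),\qquad\|v\|_1:=\sum_{n\in\Z}\|P_nv\|.
\]
The function $F$ is holomorphic off the real axis, $F(\overline z)=F(z)^*$ and $\|F(i)\|\le1$. If $u=|H|^{1/2}v$ with $v\in\cH$, then the definitions and \eqref{action} give
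\begin{equation}\label{dictionary}
\begin{aligned}
\big\langle(H-z)^{-1}u,u\big\rangle&=\langle F(z)v,v\rangle,\\
\|u\|_{\cA_{1/2,1}}&=\|v\|+\int_0^1\big\|e^{-\alpha\tau/2}W(\tau)v-v\big\|\frac{d\tau}{\tau^{3/2}}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By taking adjoints, we may fix $z$ with $\im z>0$. Write $F_{mn}:=P_mF(z)P_n$.

\smallskip
1. For real $\zeta$, relation \eqref{covariance} gives $F(ie^{-\alpha\zeta})=W(-\zeta)F(i)W(\zeta)$, and hence
\begin{equation}\label{key}
P_m\,F(ie^{-\alpha\zeta})\,P_n=\big(e^{-i\zeta A}P_m\big)\,F(i)\,\big(e^{i\zeta A}P_n\big).
\end{equation}
The right side is entire in $\zeta$, because $A$ is bounded on the ranges of $P_m$ and $P_n$. The left side is holomorphic in the strip $|\im\zeta|<\pi/(2\alpha)$, which $\zeta\mapsto ie^{-\alpha\zeta}$ maps onto the upper half-plane. So \eqref{key} holds throughout the strip. Choose $\zeta$ there with $ie^{-\alpha\zeta}=z$ and put $s:=\im\zeta$. Taking norms,
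\[
\|F_{mn}\|\le e^{sm+|s|/2}\,e^{-sn+|s|/2}\le K\,e^{s(m-n)}.
\]
One of the numbers $s(m-n)$ and $s(n-m)$ is non-positive. Therefore
\begin{equation}\label{half}
\min\big\{\|F_{mn}\|,\|F_{nm}\|\big\}\le K,\qquad\text{and in particular}\quad\|F_{nn}\|\le K.
\end{equation}

2. The operator $B:=\frac1{2i}\big(F(z)-F(z)^*\big)=(\im z)\,|H|\,|H-z|^{-2}$ is non-negative, and
\[
\|B^{1/2}P_n\|^2=\|P_nBP_n\|\le\|F_{nn}\|\le K.
\]
Consequently
\[
\|F_{mn}-(F_{nm})^*\|=2\,\|P_mBP_n\|\le2\,\|B^{1/2}P_m\|\,\|B^{1/2}P_n\|\le2K.
\]
Together with \eqref{half}, this shows that $\|F_{mn}\|\le3K$ for all $m,n$. Summing over the blocks, we obtain
\begin{equation}\label{ell1}
|\langle F(z)v,w\rangle|\le3K\,\|v\|_1\|w\|_1
\end{equation}
whenever $\|v\|_1$ and $\|w\|_1$ are finite.

\smallskip
3. We claim that, for every $\beta\ge0$ and $v\in\cH$,
\begin{equation}\label{bernstein}
\|v\|_1\le8\Big(\|v\|+\int_0^1\big\|e^{-\beta\tau}W(\tau)v-v\big\|\frac{d\tau}{\tau^{3/2}}\Big).
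\end{equation}
For $\tau\in(0,1)$ the set $J_\tau:=\{n\in\Z\mid3\le\tau|n|\le4\}$ has at most $2(1/\tau+1)\le4/\tau$ elements. If $n\in J_\tau$ and $|a-n|\le\frac12$, then $\tau|a|\in[\frac52,\frac92]\subset[\frac\pi2,\frac{3\pi}2]$. Thus $\cos(\tau a)\le0$, and so $|e^{-\beta\tau}e^{i\tau a}-1|\ge1$. By the spectral theorem and the Cauchy--Schwarz inequality,
\[
\sum_{n\in J_\tau}\|P_nv\|\le\sum_{n\in J_\tau}\big\|P_n\big(e^{-\beta\tau}W(\tau)v-v\big)\big\|\le\frac2{\sqrt\tau}\,\big\|e^{-\beta\tau}W(\tau)v-v\big\|.
\]
Integrate over $(0,1)$ against $d\tau/\tau$. On the left, each $n$ with $|n|\ge4$ receives the weight $\log\frac43\ge\frac14$. The terms with $|n|\le3$ contribute at most $7\|v\|$ to $\|v\|_1$. This proves \eqref{bernstein}.

\smallskip
For $u=|H|^{1/2}v$ and $\beta=\alpha/2$, inequality \eqref{bernstein} says that $\|v\|_1\le8\|u\|_{\cA_{1/2,1}}$. Now \eqref{dictionary} and \eqref{ell1} give \eqref{estimate}.
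\end{proof}

\begin{Remark}\label{boundary}
The proof also yields boundary values. The right side of \eqref{key} is continuous on the closed strip, and the blocks are bounded by $3K$. By dominated convergence in the sum over $m$ and $n$, the function $z\mapsto\langle F(z)v,w\rangle$ extends continuously to $\{\im z\ge0\}\setminus\{0\}$ whenever $\|v\|_1$ and $\|w\|_1$ are finite.
\end{Remark}

\section{Globally smooth operators in the abstract setting}\label{smoothness}

We keep the hypotheses of Theorem \ref{main}. The passage from resolvent bounds to smoothness is Kato's \cite{Ka}. We include the short argument, which requires no closedness of $T$.

\begin{Theorem}\label{kato}
Let $L\in\BB(\cH)$ satisfy $\|Lf\|_1\le c\|f\|$ for all $f\in\cH$. Then
\begin{equation}\label{super}
\sup_{z\notin\R}\|L^*F(z)L\|\le3Kc^2,
\end{equation}
and $T:=L^*|H|^{1/2}$ is globally $H$-smooth with constant $6Kc^2$.
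\end{Theorem}

\begin{proof}
The bound \eqref{super} follows from \eqref{ell1}. Fix $\mu>0$ and put $Q_\lambda:=\mu\big((H-\lambda)^2+\mu^2\big)^{-1}$. Then
\[
\|TQ_\lambda^{1/2}\|^2=\big\|\im\big(L^*F(\lambda+i\mu)L\big)\big\|\le3Kc^2,\qquad\int_\R\|Q_\lambda^{1/2}u\|^2d\lambda=\pi\|u\|^2.
\]
For $u\in\cG$ one has $\int_\R e^{-i\lambda t-\mu|t|}\,Te^{itH}u\,dt=2TQ_\lambda u$. By Plancherel's theorem,
\[
\int_\R e^{-2\mu|t|}\|Te^{itH}u\|^2dt=\frac2\pi\int_\R\|TQ_\lambda u\|^2d\lambda\le6Kc^2\|u\|^2.
\]
Now let $\mu\downarrow0$.
\end{proof}

\begin{Corollary}\label{criteria}
Let $L\in\BB(\cH)$ and $\theta>1/2$. Each of the following conditions implies that $L^*|H|^{1/2}$ is globally $H$-smooth:
\begin{enumerate}
\item[(i)] $|H|^{1/2}L\in\BB(\cH,\cA_{1/2,1})$;
\item[(ii)] $L=(\Id+|A|)^{-\theta}$;
\item[(iii)] $\|(W(\tau)-\Id)L\|\le C\tau^\theta$ for $0<\tau<1$.
\end{enumerate}
\end{Corollary}

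\begin{proof}
We check the hypothesis of Theorem \ref{kato}. For (i) and (iii), apply \eqref{bernstein} with $\beta=\alpha/2$ and $\beta=0$, respectively. For (ii), use $\|P_nLf\|\le(\frac12+|n|)^{-\theta}\|P_nf\|$ and the Cauchy--Schwarz inequality.
\end{proof}

Cases (i) and (ii) correspond to Theorem 3.1 and Corollary 3.5 of \cite{Ma}. Case (iii) is the one we use on groups.

\section{Dilations and Rockland operators on graded Lie groups}\label{groups}

Our reference for this section is \cite[Ch.\,3--4]{FR}. Let $\Gr$ be a graded Lie group with dilations $\dil_t$, $t\in\R$. Choose a basis $X_1,\dots,X_N$ of left-invariant vector fields such that
\[
X_j(h\circ\dil_t)=e^{\nu_jt}(X_jh)\circ\dil_t,\qquad1\le\nu_1\le\dots\le\nu_N.
\]
The homogeneous dimension is $M=\nu_1+\dots+\nu_N$. The quasi-norm $[\cdot]$ is continuous, vanishes only at the unit, and satisfies $[\dil_tx]=e^t[x]$. From now on
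\[
\cH:=L^2(\Gr),\qquad W(t)h:=e^{Mt/2}\,h\circ\dil_t.
\]

A positive Rockland operator $R$ of degree $q$ is a non-negative, hypoelliptic, left-invariant differential operator that is homogeneous of order $q$. Its self-adjoint realization is injective, so $\bD=R^{1/q}$ is injective and homogeneous of order $1$. Let $\cD$ be the space of vectors whose spectral support with respect to $\bD$ is a compact subset of $(0,\infty)$. This space is dense, and it is invariant under $W$ and under locally bounded Borel functions of $\bD$. We quote two results, both also used in \cite{Ma}.

\begin{enumerate}
\item[(i)] By the theory of Sobolev spaces on $\Gr$ \cite[Sect.\,4.4, in particular Th.\,4.4.16]{FR}, every $h\in\cD$ is a smooth function and
\begin{equation}\label{riesz}
\|X_jh\|\le C\|\bD^{\nu_j}h\|,\qquad j=1,\dots,N.
\end{equation}
\item[(ii)] If $\Gr$ is stratified and $0<\gamma<M/2$, then $[x]^{-\gamma}|D|^{-\gamma}$ is bounded on $L^2(\Gr)$ \cite{CCR}. We need only the case $\gamma=1$, $M\ge3$, with $\bD=|D|$:
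\begin{equation}\label{hardy}
\|[x]^{-1}h\|\le C\,\||D|h\|,\qquad h\in\cD.
\end{equation}
\end{enumerate}

Finally, consider the Euler vector field $Eh:=\frac d{dt}\big|_{t=0}\,h\circ\dil_t$. The $X_j$ form a frame, so $E=\sum_jp_jX_j$ with uniquely determined smooth coefficients. Since $E(h\circ\dil_t)=(Eh)\circ\dil_t$, uniqueness gives $p_j\circ\dil_t=e^{\nu_jt}p_j$. Hence
\begin{equation}\label{euler}
|(Eh)(x)|\le C\sum_{j=1}^N[x]^{\nu_j}|(X_jh)(x)|,\qquad h\in C^\infty(\Gr).
\end{equation}

\section{Smoothing estimates on graded Lie groups}\label{gradedsec}

In the last two sections $H$ is an injective self-adjoint operator in $L^2(\Gr)$, homogeneous of positive order, and $\theta\in(1/2,1]$. As in \cite[Sect.\,5]{Ma}, we estimate the generator of dilations between weights and then interpolate. We apply the interpolation to the bounded operators $W(-\tau)-\Id$, so the scalar three lines theorem replaces the theorem of Cwikel and Janson \cite{CJ} used there.

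\begin{Proposition}\label{weights}
Let $\varphi:(0,\infty)\to(0,\infty)$ be non-increasing. Assume that $\lambda^{\nu_N}\varphi(\lambda)$ is non-decreasing and that $\lambda^{\nu_j}\varphi(\lambda)$ is bounded for each $j$. Put $\Psi:=\varphi([x])$ and $\Phi:=\varphi(\bD)$, and assume that $\|\Psi\Phi g\|\le C\|g\|$ for $g\in\cD$. Then $\Psi^\theta\Phi^\theta$ extends from $\cD$ to a bounded operator $V_\theta$, and $V_\theta|H|^{1/2}$ is globally $H$-smooth.
\end{Proposition}

\begin{proof}
All operator identities and norms below are taken on $\cD$.

\smallskip
1. We recall a form of the Heinz--Kato inequality: if $S\in\BB(\cH)$ and $\Psi S\Phi$ is bounded, then
\begin{equation}\label{heinz}
\|\Psi^\theta S\Phi^\theta\|\le\|S\|^{1-\theta}\,\|\Psi S\Phi\|^\theta.
\end{equation}
Indeed, let $g\in\cD$ and $f\in L^2(\Gr)$ be unit vectors, with $f$ supported in a compact set that does not contain the unit. The function $z\mapsto\langle S\Phi^zg,\Psi^{\overline z}f\rangle$ is entire and bounded on $0\le\re z\le1$. Its modulus is at most $\|S\|$ for $\re z=0$ and at most $\|\Psi S\Phi\|$ for $\re z=1$. The three lines theorem gives \eqref{heinz}. The choice $S=\Id$ shows that $V_\theta$ is bounded.

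\smallskip
2. Let $g\in\cD$, $h:=\Phi g$ and $k:=(E+M/2)h$. By \eqref{euler}, \eqref{riesz} and the hypotheses,
\[
\|\Psi k\|\le C\sum_{j=1}^N\|\bD^{\nu_j}\Phi g\|+\frac M2\|\Psi\Phi g\|\le C'\|g\|.
\]
Since $h$ is smooth, $h-W(-\tau)h=\int_0^\tau W(-s)k\,ds$ holds pointwise. For $s\ge0$, monotonicity of $\varphi$ gives $\|\Psi W(-s)k\|=\|\varphi(e^s[x])k\|\le\|\Psi k\|$. Thus $\|\Psi(W(-\tau)-\Id)\Phi\|\le C'\tau$ for $\tau>0$, and \eqref{heinz} yields
\[
\|\Psi^\theta(W(-\tau)-\Id)\Phi^\theta\|\le2^{1-\theta}(C'\tau)^\theta.
\]

3. Put $m_\tau(\lambda):=\big(\varphi(e^{-\tau}\lambda)/\varphi(\lambda)\big)^\theta$. The two monotonicity assumptions give $1\le m_\tau\le e^{\theta\nu_N\tau}$. Homogeneity of $\bD$ gives $\Phi^\theta W(-\tau)=W(-\tau)\Phi^\theta m_\tau(\bD)$. Therefore
\[
V_\theta(W(-\tau)-\Id)=\Psi^\theta(W(-\tau)-\Id)\Phi^\theta\,m_\tau(\bD)+V_\theta\big(m_\tau(\bD)-\Id\big)
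\]
has norm $O(\tau^\theta)$ for $0<\tau<1$. Taking adjoints, we see that $L:=V_\theta^*$ satisfies condition (iii) of Corollary \ref{criteria}.
\end{proof}

\begin{Corollary}[{\cite[Cor.\,5.4]{Ma}}]\label{gradedcor}
Inequality \eqref{graded} holds on every graded Lie group.
\end{Corollary}

\begin{proof}
Take $\varphi(\lambda):=(1+\lambda)^{-\nu_N}$ in Proposition \ref{weights}. Here both $\Psi$ and $\Phi$ are bounded.
\end{proof}

\section{Smoothing estimates on stratified groups}\label{stratsec}

Let $\Gr$ be stratified and take $\bD=|D|$. Hardy's inequality \eqref{hardy} now permits a weight that is singular at the origin.

\begin{Proposition}[{\cite[Prop.\,6.2]{Ma}}]\label{stratprop}
Inequality \eqref{stratified} holds on every stratified group with $M\ge3$.
\end{Proposition}

\begin{proof}
The function $\varphi(\lambda):=\lambda^{-1}(1+\lambda)^{1-\nu_N}$ is decreasing, and
\[
\lambda^{\nu_j}\varphi(\lambda)=\Big(\frac\lambda{1+\lambda}\Big)^{\nu_j-1}(1+\lambda)^{\nu_j-\nu_N}
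\]
is at most $1$ for every $j$ and non-decreasing for $j=N$. Since $\varphi(\lambda)\le1/\lambda$, inequality \eqref{hardy} gives
\[
\|\Psi\Phi g\|\le\|[x]^{-1}\Phi g\|\le C\,\||D|\Phi g\|\le C\|g\|,\qquad g\in\cD.
\]
So Proposition \ref{weights} applies.
\end{proof}

\end{document}
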